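# A Short Proof of the One-Shot Deviation Principle for Dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A player who does not see her dominant strategy may look for it by revising one action at a time. Zhang (2026) shows that, in a finite extensive-form mechanism with perfect recall, she has a strictly action dominant strategy exactly when improving revisions always end at a dominant strategy and her dominant strategies have no duplicates. I give a short direct proof. It rests on a fact that holds in every such mechanism: at a situation that the initial strategy reaches, any new action that the revisions eventually adopt would have been an improvement at the outset. The argument needs no auxiliary algorithm and no case analysis. The same fact characterizes local improvement solvability when duplicates are present.

*JEL codes:* C72, D47, D82.

## 1 Introduction

A dominant strategy is of use to a participant only if she can find it. One way to search is to start from any strategy and change one action at a time, accepting a change when it never lowers her payoff and sometimes raises it. Zhang (2026) calls a mechanism local improvement solvable under one-situation neighbors if this search always succeeds. The main theorem of that paper, its Theorem 2, ties the success of the search to a condition on single changes. The condition, strict action dominance, says that wherever a strategy first departs from the recommended one, restoring the recommended action is an improvement, even if all other mistakes are left in place.

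It is easy to see that the condition makes the search succeed. The difficulty is the converse. A successful search arrives at the recommended action eventually, but perhaps only after other changes have prepared the way. One must show that no such preparation is needed.

An example shows why it is not. Suppose you choose one of two rooms and then take one prize from it. The left room offers 1 or 2, and the right room offers 3 or 4. Your initial plan is to go left and take 1, and to take 3 should you find yourself on the right. You revise it by taking 2 on the left, then by going right, and then by taking 4. As long as you go left, you cannot improve your plan for the right room, because that plan has no effect on your payoff. Going right is therefore worth 3 at every moment until you first do it. Meanwhile your current payoff can only rise. Since going right beat your payoff when you switched, it also beat your payoff at the start.

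I show that this reasoning applies to any finite mechanism with perfect recall, and that the difficult direction of the theorem follows from it in a few lines. The reasoning assumes neither solvability nor the absence of duplicates, so it also gives a characterization of solvability in the mechanisms that the theorem leaves out.

Section 2 compares the argument with earlier work. Section 3 contains the definitions and the elementary facts that are used. Section 4 proves the theorem and its extension, and Section 5 concludes. No result is taken from elsewhere without proof.

## 2 Related literature

The theorem and the concepts in its statement are due to Zhang (2026). They belong to the study of simple mechanisms that follows Li (2017). Action dominance is related to the agent normal form of Selten (1975) and to the dominance relations between actions of Catonini and Xue (2023).

The only earlier proof that I know is in Zhang (2026, Appendix A.7). Its difficult direction proceeds by contradiction. It supposes that strict action dominance fails at a situation, and distinguishes a failure of the inequality from a failure of strictness. It then runs a modified algorithm that may not alter the continuation after the recommended action. For each kind of failure, it shows that the modified algorithm never adopts that action. It next verifies that the stopping point is also a stopping point of the original algorithm. Finally it produces duplicates, in one way if the stopping point reaches the situation and in another if it does not.

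I keep two ideas from that proof: start a run at the deviating strategy, and compare payoffs while the continuation is unchanged. The new step is to take an ordinary run and look at the first time it adopts the action. Up to that time the continuation stays unchanged automatically, and the adopting step supplies the weak inequality and its strictness together. This removes the modified algorithm, the check on its stopping point, both case distinctions, and the contradiction.

Lemma 1 and the easy direction of the theorem follow Zhang's arguments. The easy direction is shortened in two places. It does not call on the implication from action dominance to dominance, which Zhang proves in Appendices A.6 and A.8. It also needs no separate argument against duplicates, once the classical equivalence of pure strategies of Kuhn (1953) is used.

The observation that an improvement path can leave unreached parts of the tree untouched has been useful before. Kukushkin (2002) shows that, in finite games of perfect information, improvement paths that make no changes at unreached nodes cannot cycle. Le Roux and Pauly (2020) reprove and extend this result, in part by tracking what is conserved in the subtrees that a player avoids, and Milchtaich (2026) gives another proof. Those results concern termination when several players revise. Here a single player revises, termination is immediate, and the question is what the end of a path reveals about its start.

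## 3 The criterion

### 3.1 Basic setup

Fix a finite extensive-form mechanism $\Gamma$ with perfect recall, a player, and one of her types. The player and the type are dropped from the notation. A *situation* $h$ is one of her information sets in the usual sense. A *strategy* $s$ assigns an action $s_h$ to each of her situations, including those that $s$ itself rules out. Replacing its action at $h$ by $a$ gives the strategy $s[h\leftarrow a]$. A *contingency* $c$ lists a strategy for nature and for each other player. The pair $(s,c)$ determines a *play*, a path from the root to a terminal node, and the play determines her payoff $u(s,c)$.

A strategy *reaches* $h$ if its play against some contingency passes through $h$. A contingency reaches $h$ if its play against some strategy does. Whether $s$ reaches $h$ does not depend on $s_h$. A strategy $s$ *deviates from* $t$ *at* $h$ if both reach $h$ and $s_h\neq t_h$.

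Perfect recall means that on the way to every node of $h$ the player meets the same situations and takes the same actions there. Call this list the *route* to $h$. Every strategy that reaches $h$ takes the actions on the route. The *branch* $B(h,a)$ is the set of situations whose route includes the action $a$ at $h$. Thus a strategy that does not choose $a$ at $h$ reaches no situation in $B(h,a)$.

I use three standard facts about plays.

**(F1)** *Changing $s$ at $h$ alters the play against $c$ only if both $s$ and $c$ reach $h$.* Otherwise the play does not pass through $h$.

**(F2)** *If $s$, $t$, and $c$ reach $h$, the plays of $(s,c)$ and $(t,c)$ pass through the same node of $h$. If also $s_h=t_h=a$ and the two strategies agree on $B(h,a)$, the plays coincide.* Indeed, $c$ leads to a node $x$ of $h$ against some strategy. The player's moves on the way to $x$ form the route to $h$, so $s$ and $t$ make them too. Once she takes $a$ at $x$, every further situation she meets lies in $B(h,a)$.

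**(F3)** *A strategy $s$ deviates from $t$ nowhere if and only if the two produce the same play in every contingency.* Different plays against one contingency split at a situation of the player, and $s$ deviates from $t$ there. Conversely, by (F2), a deviation at $h$ separates the plays against any contingency that reaches $h$.

Call two strategies as in (F3) *equivalent*. Since it means having the same plays, this is an equivalence relation. Equivalent strategies give the same payoffs, reach the same situations, and choose the same actions at those situations.

### 3.2 Solvability and strict action dominance

The following definitions are those of Zhang (2026), with one-situation neighbors throughout.

**Definition 1 (Dominance and duplicates).** A strategy $d$ is *dominant* if $u(d,c)\ge u(s,c)$ for all $s$ and $c$. Two dominant strategies are *duplicates* if one deviates from the other at some situation, that is, if they are not equivalent.

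**Definition 2 (Local improvement).** A strategy $t$ *improves* $s$ if $u(t,c)\ge u(s,c)$ for all $c$, strictly for at least one. Write $s\to t$ if, in addition, the two differ at exactly one situation. A strategy $s$ is *locally unimprovable* if there is no $t$ with $s\to t$. A *run* is a sequence $s^0\to s^1\to\cdots$ that continues as long as a step is available.

**Definition 3 (Local improvement solvability).** The mechanism is *local improvement solvable* for the type if all locally unimprovable strategies give the same payoff in each contingency.

**Definition 4 (Strict action dominance).** A strategy $d$ is *strictly action dominant* if, for every situation $h$ that it reaches, every strategy $r$ that reaches $h$, and every action $b\ne d_h$ at $h$,

$$
u(r[h\leftarrow d_h],c)\;\ge\;u(r[h\leftarrow b],c)
$$

for all $c$ that reach $h$, strictly for at least one of them.

**Lemma 1.** *Every run ends at a locally unimprovable strategy. If $\Gamma$ is local improvement solvable for the type, every locally unimprovable strategy is dominant.*

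*Proof.* Each step raises $\sum_c u(s,c)$, and there are finitely many strategies, so runs end. Now assume solvability, and let $d$ be locally unimprovable. For any $s$, a run from $s$ ends at some locally unimprovable $e$, and $u(d,c)=u(e,c)\ge u(s,c)$ for all $c$. $\square$

## 4 From runs to single steps

### 4.1 The end of a run corrects its start

**Definition 5 (Correction).** A strategy $d$ *corrects* $q$ if $q[h\leftarrow d_h]$ improves $q$ whenever $q$ deviates from $d$ at $h$.

In this language, *a strategy is strictly action dominant exactly when it corrects every strategy.* To see this, put $q=r[h\leftarrow b]$ in Definition 4. Then $q$ ranges over the strategies that deviate from $d$ at $h$, and the inequality compares $q[h\leftarrow d_h]$ with $q$. By (F1), these two strategies tie in the contingencies that do not reach $h$.

The next lemma is the argument of the two rooms. It makes no assumption about payoffs.

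**Lemma 2.** *If a run starts at $q$ and ends at $d$, then $d$ corrects $q$.*

*Proof.* Let $q$ deviate from $d$ at $h$, and put $a=d_h$. Consider the first step of the run that adopts $a$ at $h$, say $p\to p[h\leftarrow a]$.

By (F1), each step changes the action at a situation that the current strategy reaches. So $p$ reaches $h$. Also, no strategy from $q$ through $p$ chooses $a$ at $h$, so none reaches a situation in $B(h,a)$, and $p$ still agrees with $q$ on $B(h,a)$. For every $c$ that reaches $h$, it follows that

$$
u(q[h\leftarrow a],c)\;=\;u(p[h\leftarrow a],c)\;\ge\;u(p,c)\;\ge\;u(q,c).
$$

The equality is (F2), and the inequalities hold because payoffs never fall along a run. Since $p[h\leftarrow a]$ improves $p$, the first inequality is strict for some $c$, and this $c$ reaches $h$ by (F1). In contingencies that do not reach $h$, the strategies $q[h\leftarrow a]$ and $q$ tie. Hence $q[h\leftarrow a]$ improves $q$. $\square$

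Between $q$ and $p$, the run may leave the route to $h$ and return to it, or try other actions at $h$. The proof is unaffected, since it needs only $q$ and $p$ to reach $h$.

### 4.2 The theorem

**Theorem 1 (Zhang 2026, Theorem 2).** *The following are equivalent.*

*(a) The type has a strictly action dominant strategy.*

*(b) The mechanism $\Gamma$ is local improvement solvable for the type under one-situation neighbors, and the type has no duplicate dominant strategies.*

*Proof.* From (a) to (b). Let $d$ correct every strategy. A strategy that deviates from $d$ then has a local improvement, so every locally unimprovable strategy is equivalent to $d$. This gives solvability. It also excludes duplicates, because dominant strategies are locally unimprovable.

From (b) to (a). By Lemma 1, the ends of all runs are dominant. As there are no duplicates, they are all equivalent. Fix one of them, $d$. By Lemma 2, any strategy $q$ is corrected by the end $e$ of a run from $q$. Since $d$ and $e$ reach the same situations and choose the same actions there, $d$ corrects $q$ as well. So $d$ corrects every strategy. $\square$

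Applying the theorem to each type of each player gives the statement for mechanisms: strict action-proofness amounts to local improvement solvability together with the absence of duplicates.

### 4.3 Mechanisms with duplicates

The absence of duplicates was used only to choose the same correcting strategy for every $q$. Without it, the correcting strategy may depend on $q$.

**Corollary 1.** *The mechanism $\Gamma$ is local improvement solvable for the type under one-situation neighbors if and only if each strategy is corrected by some dominant strategy.*

*Proof.* Under solvability, the end of a run from $q$ is dominant by Lemma 1 and corrects $q$ by Lemma 2. Conversely, a locally unimprovable strategy cannot deviate from a strategy that corrects it. It is therefore equivalent to a dominant strategy, and all dominant strategies give the same payoffs. $\square$

For example, let both rooms of the introduction offer the prizes 1 and 2. Up to the payoff scale, this is the game in Figure 2 of Zhang (2026). Each strategy is corrected by a dominant strategy that enters the same room and takes 2, so the game is solvable. No strategy corrects all strategies, since none corrects a strategy that enters the other room and takes 2.

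## 5 Conclusion

With perfect recall, a player cannot improve her plan for what follows an action until she has adopted the action. Earlier revisions therefore cannot make its first adoption more attractive, and this is why the success of the search reduces to a condition on single changes.

Perfect recall cannot be dropped. Suppose a player makes two binary choices and forgets the first before making the second, and let the strategies $01$, $00$, $10$, and $11$ pay $0$, $1$, $2$, and $3$. The only locally unimprovable strategy is $11$, which is also the only dominant one. Yet the better second action depends on the first, so no strategy is strictly action dominant. In the run $00\to10\to11$, the first revision prepares the way for the second, which is what Lemma 2 rules out under perfect recall.
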